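\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathscr A}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Brown measures of free multiplicative Brownian motions\\ with arbitrary initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $b_t$ be the free multiplicative Brownian motion and let $x$ be any element of a $W^*$-probability space, freely independent of $b_t$. We compute the Brown measure of $xb_t$, which was known for unitary $x$. It consists of an atom at the origin, of mass equal to the trace of the kernel projection of $x$, and a strictly positive real analytic density on an explicit open set. Inside this set the logarithmic potential is the unique critical value of an explicit function of two real variables.

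We then treat the whole elliptic family of free multiplicative Brownian motions, including the degenerate ones. Each Brown measure is the push-forward of the Brown measure of $xb_t$ by an explicit map. This map is a homeomorphism unless $x$ is a multiple of a unitary and the process is the free unitary Brownian motion. We also determine the spectrum and, for every process other than the unitary one, the best upper bound on the density that is valid for all $x$.
\end{abstract}

\section{Introduction}

Consider a Brownian motion on $GL(N,\C)$ whose initial value converges almost surely in $*$-distribution to an element $x$ of a $W^*$-probability space $(\A,\tau)$. Brailovskaya, Cook, Kemp and Parraud \cite{BCKP} proved that its empirical eigenvalue distribution at time $t$ converges to the Brown measure of $xb_t$, where $b_t$ is Biane's free multiplicative Brownian motion \cite{Biane}. Their theorem allows any $x$, and it also covers an elliptic family of processes $b_t^\kappa$, $|\kappa|\le1$. Here $b_t^0=b_t$, and $b_t^{-1}$ (the member with $\kappa=-1$) is the free unitary Brownian motion. The purpose of this paper is to identify these limits.

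Driver, Hall and Kemp \cite{DHK} computed the Brown measure of $b_t$ by a Hamilton--Jacobi method. Ho and Zhong \cite{HZ} extended the computation to $xb_t$ with $x$ unitary, and showed that the density is less than $1/(\pi t|\lambda|^2)$. Hall and Ho \cite{HH1,HH2} found the Brown measure and the spectrum of $xb_t^\kappa$, again for unitary $x$.

Less is known for other initial conditions. Demni and Hamdi \cite{DH} located a region containing the support when $x$ is a projection and $\kappa=-1$. Eaknipitsari and Hall \cite{EH} did the same for all $x\ge0$ and all $\kappa$, and suggested that their region is exactly the support, up to the origin. Both papers leave the computation of the measure open. The additive problem, by contrast, has been solved for arbitrary initial conditions by Zhong \cite{Zhong} and by Belinschi, Yin and Zhong \cite{BYZ}.

Throughout, $t>0$ and $x\in\A$ is nonzero and freely independent of the Brownian motion. Thus $x$ is bounded, but it need not be normal or invertible. We write $\mu_t^\kappa$ for the Brown measure of $xb_t^\kappa$, and
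\[
\mu_t=\mu_t^0,\qquad s_t(\lambda)=\tau\log|xb_t-\lambda|^2 .
\]
The projection onto $\ker x$ is denoted by $e_0$.

\subsection{The Standard Case}

For $p,q>0$ let
\begin{equation}\label{eq:T}
\mathsf T(p,q)=\frac{\log p-\log q}{p-q}=\int_0^\infty\frac{dr}{(p+r)(q+r)}=\Big(\int_0^1p^rq^{1-r}\,dr\Big)^{-1}.
\end{equation}
If $\lambda\neq0$ and $\lambda-x$ has an inverse in $L^2(\A,\tau)$, put
\[
p_0=\|\lambda(\lambda-x)^{-1}\|_2^2,\qquad q_0=\|x(\lambda-x)^{-1}\|_2^2,\qquad T(\lambda)=\mathsf T(p_0,q_0).
\]
For the other $\lambda\ne0$ put $T(\lambda)=0$. For unitary $x$ and for $x\ge0$, this is the lifetime function of \cite{HZ} and \cite{EH}. Define
\[
\Sigma_t=\{\lambda\ne0: T(\lambda)<t\}.
\]
We also need a function that does not depend on $x$, namely
\begin{equation}\label{eq:ell}
\ell(\xi,\eta)=\min_{\sigma\in\mathbb R}\Big\{\arccosh^2\Big(\frac{\xi e^\sigma+\eta e^{-\sigma}}2\Big)-\sigma^2\Big\},\qquad \xi,\eta>1 .
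\end{equation}
Finally, define $D_t>0$ and $a_t\in(0,1)$ by
\[
2D_t\tanh(D_t/2)=t,\qquad a_t=D_t/\sinh D_t .
\]

\begin{theorem}\label{thm:A}
The set $\Sigma_t$ is open, and the following statements hold.
\begin{enumerate}
\item For $\lambda\in\Sigma_t$, the function
\[
(\xi,\eta)\mapsto\tau\log\big(|x-\lambda|^2+(\xi-1)x^*x+(\eta-1)|\lambda|^2\big)-\frac{\ell(\xi,\eta)}t
\]
has exactly one critical point in $(1,\infty)^2$, and its value there is $s_t(\lambda)$. For nonzero $\lambda\notin\Sigma_t$ there is no critical point, and $s_t(\lambda)=s_0(\lambda)$.
\item We have
\[
\mu_t=\tau(e_0)\,\delta_0+\mathbf 1_{\Sigma_t}W_t(\lambda)\,d^2\lambda .
\]
The density $W_t$ is real analytic and strictly positive on $\Sigma_t$, and is given by \eqref{eq:density}.
\item For all $\lambda\in\Sigma_t$,
\[
W_t(\lambda)\le\frac{1+a_t}{2\pi t|\lambda|^2}.
\]
Equality holds when $x=1$ and $e^{-D_t}<\lambda<e^{D_t}$.
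\end{enumerate}
\end{theorem}

Since $a_t<1$, Point 3 improves the bound of \cite{HZ} even for unitary $x$. The improvement approaches a factor of $2$ as $t\to\infty$.

\subsection{The Elliptic Case}

For $|\kappa|\le1$ set $\Phi_{t,\kappa}(0)=0$ and
\[
\Phi_{t,\kappa}(\lambda)=\lambda\exp\Big(\frac{\kappa t}2\int_\C\frac{\lambda+z}{\lambda-z}\,d\mu_t(z)\Big),\qquad\lambda\ne0 .
\]
Call the pair $(x,\kappa)$ \emph{exceptional} if $\kappa=-1$ and $x$ is a scalar multiple of a unitary. In that case $xb_t^\kappa$ is itself a multiple of a unitary, so its Brown measure lies on a circle.

\begin{theorem}\label{thm:B}
Let $|\kappa|\le1$.
\begin{enumerate}
\item The measure $\mu_t^\kappa$ is the push-forward of $\mu_t$ by $\Phi_{t,\kappa}$.
\item If $(x,\kappa)$ is not exceptional, then $\Phi_{t,\kappa}$ is a homeomorphism of $\C$ and a real analytic diffeomorphism on $\Sigma_t$. Hence $\mu_t^\kappa$ is the sum of $\tau(e_0)\delta_0$ and a measure with a strictly positive real analytic density $W_t^\kappa$ on $\Phi_{t,\kappa}(\Sigma_t)$. This density is given by \eqref{eq:density2}.
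\item If $\kappa\ne-1$, then
\[
|\lambda|^2W_t^\kappa(\lambda)\le\frac1{2\pi t}\cdot\frac{1+a_t}{(1-a_t)(1+\Re\kappa)+a_t(1-|\kappa|^2)},
\]
and the bound is attained when $x=1$.
\item If $(x,\kappa)$ is not exceptional, then
\[
\spec(xb_t^\kappa)=\Phi_{t,\kappa}\big(\spec(x)\cup\overline{\Sigma_t}\big).
\]
This set equals $\supp\mu_t^\kappa$ whenever $\spec(x)$ is the support of the Brown measure of $x$, for example when $x$ is normal.
\end{enumerate}
\end{theorem}

Point 2 gives the Brown measure left open in \cite{DH} and confirms the description of the support suggested in \cite{EH}.

The proofs follow the method of characteristics of \cite{DHK}, with two regularizing parameters $\xi$ and $\eta$. For unitary $x$ these enter the potential only through their sum. In general one faces a pair of coupled equations, and the main step (Lemma \ref{lem:hess}) shows that every solution is a nondegenerate saddle point and estimates the Hessian of its value. The idea of changing $\kappa$ by a push-forward is due to Hall and Ho \cite{HH1}; the additive version is in \cite{Zhong,BYZ}. Our treatment of the spectrum adapts that of \cite{HH2}.

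Section \ref{sec:prelim} collects background and studies the function $\ell$. The Hamilton--Jacobi equation and its characteristics are the subject of Section \ref{sec:HJ}. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:standard} and \ref{sec:elliptic}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Free Brownian Motions}

Write $\kappa=|\kappa|e^{2i\varphi}$. Let $S_t$ and $S_t'$ be semicircular Brownian motions such that $x$, $(S_t)$ and $(S'_t)$ are free, and put
\[
c_t^\kappa=e^{i\varphi}\Big(\sqrt{\tfrac{1+|\kappa|}2}\,S_t+i\sqrt{\tfrac{1-|\kappa|}2}\,S'_t\Big).
\]
For an adapted process $A$, the free It\^o rules \cite{BS} give
\begin{equation}\label{eq:ito}
dc^\kappa A\,(dc^\kappa)^*=(dc^\kappa)^*A\,dc^\kappa=\tau(A)\,dt,\qquad dc^\kappa A\,dc^\kappa=\kappa\,\tau(A)\,dt ,
\end{equation}
and stochastic integrals have trace zero. The process $b_t^\kappa$ solves
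\[
db_t^\kappa=b_t^\kappa\,dc_t^\kappa+\tfrac\kappa2\,b_t^\kappa\,dt,\qquad b_0^\kappa=1 .
\]
It is invertible and norm continuous in $t$. In the notation of \cite{HH1,EH} it is $b_{t,\,t(1+\kappa)}$.

\subsection{The Brown Measure}

For $g\in\A$, the Brown measure \cite{Brown} is the probability measure $\frac1{4\pi}\Delta_\lambda\,\tau\log|g-\lambda|^2$. The function $\tau\log|g-\lambda|^2$ is the convolution of this measure with $\log|\cdot|^2$. For the spectrum we use the following consequence of Stieltjes inversion.

\begin{lemma}[{\cite[Theorem 2.6]{HH2}}]\label{lem:crit}
An element $g\in\A$ is invertible if and only if the function $\eps\mapsto\tau((g^*g+\eps)^{-1})$, $\eps>0$, has a real analytic extension to a neighborhood of $0$.
\end{lemma}

\subsection{The Function $\ell$}

For $|\alpha|\le D$ put
\begin{equation}\label{eq:param}
a=\frac D{\sinh D},\qquad u=\cosh D,\qquad v=\frac\alpha a,\qquad \Xi(D,\alpha)=\big(e^{-\alpha}(u+v),\,e^{\alpha}(u-v)\big),
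\end{equation}
with $a=1$ when $D=0$. For $D>0$ let $\Lambda(D)=\coth D-1/D\in(0,1)$ and $k=\Lambda(D)/\sinh D$. Direct computation gives
\begin{equation}\label{eq:elem}
\frac1a=u-k\sinh^2D,\qquad k(u+1)<1,\qquad 1-2uk+\Lambda^2=\frac1{D^2}-\frac1{\sinh^2D}=\Lambda'>0 .
\end{equation}
Comparing Taylor coefficients shows that $\sinh^3D>D^3\cosh D$, that is, $\Lambda''<0$. As $\Lambda(0^+)=0$, both $\Lambda'(D)$ and $\Lambda(D)/D$ are decreasing.

We always write $w=\xi\eta-1$. Hessians are regarded as quadratic forms in dotted variables.

\begin{lemma}\label{lem:ell}
The map $\Xi$ is a real analytic diffeomorphism from $\{|\alpha|<D\}$ onto $(1,\infty)^2$, and it equals $(1,1)$ when $|\alpha|=D$. At $(\xi,\eta)=\Xi(D,\alpha)\in(1,\infty)^2$, the minimum in \eqref{eq:ell} is attained only at $\sigma=\alpha$, and
\begin{equation}\label{eq:grad}
\ell=D^2-\alpha^2,\qquad\ell_\xi=ae^\alpha,\qquad\ell_\eta=ae^{-\alpha}.
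\end{equation}
Put $\dot u+\dot v=e^\alpha\dot\xi$ and $\dot u-\dot v=e^{-\alpha}\dot\eta$. The expression minimized in \eqref{eq:ell} has Hessian $2aQ$ at the minimizer, where
\[
Q=kw\,\dot\sigma^2+2(\dot v-kv\dot u)\dot\sigma-k\dot u^2 ,
\]
and
\begin{equation}\label{eq:hessell}
\nabla^2\ell=-\frac{2a}{kw}\big(\Lambda^2\dot u^2-2kv\,\dot u\dot v+\dot v^2\big).
\end{equation}
Moreover $\ell_{\xi\eta}>0$, and for fixed $\eta$ the second derivative of $\ell$ with respect to $\log w$ is negative.
\end{lemma}

\begin{proof}
Let $f(\xi,\eta,\sigma)$ be the expression being minimized. At an arbitrary point define $u,v,D$ by $u+v=\xi e^\sigma$, $u-v=\eta e^{-\sigma}$ and $\cosh D=u$. Then $D>|\sigma|$ and $w=\sinh^2D-v^2$.

The first two derivatives of $\arccosh^2$ at $u$ are $2a$ and $-2ak$. With $\sigma$ in place of $\alpha$ in the definition of $\dot u,\dot v$, the argument of $\arccosh^2$ has first differential $\dot u+v\dot\sigma$ and second differential $u\dot\sigma^2+2\dot v\dot\sigma$. Using \eqref{eq:elem}, we get $f_\sigma=2(av-\sigma)$ and $\nabla^2f=2aQ$. In particular $f_{\sigma\sigma}=2akw>0$. Also $f\to\infty$ as $|\sigma|\to\infty$, because $\xi,\eta>1$.

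So there is a unique minimizer $\alpha$. It is analytic in $(\xi,\eta)$ and is characterized by $v=\alpha/a$, which says that $(\xi,\eta)=\Xi(D,\alpha)$. Conversely, $u\pm v$ is the value at $\pm\alpha$ of the chord of the exponential function over $[-D,D]$. Hence both components of $\Xi$ exceed $1$ when $|\alpha|<D$, and equal $1$ when $|\alpha|=D$.

Now \eqref{eq:grad} follows by differentiating $f$, and \eqref{eq:hessell} by minimizing $2aQ$ over $\dot\sigma$. From \eqref{eq:hessell} and \eqref{eq:elem},
\[
\ell_{\xi\eta}=\frac{a(1-\Lambda^2)}{2kw}>0,\qquad
\frac{\partial^2\ell}{\partial(\log w)^2}=\frac{w^2}{\eta^2}\ell_{\xi\xi}+\frac w\eta\ell_\xi=-\frac{aw\Lambda'}{2k(u-v)^2}<0 .\qedhere
\]
\end{proof}

\section{The Hamilton--Jacobi Equation}\label{sec:HJ}

\subsection{The PDE}

Write $\lambda=e^\zeta$ and $X=e^{-\zeta}xb_t^\kappa$. On the domain $\mathcal D=\{\xi>0,\ \eta>0,\ w>0\}$ define
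\[
M=\xi X^*X+\eta-X-X^*,\qquad U^\kappa(t,\xi,\eta,\zeta)=\tau\log M+\Re\zeta .
\]
We will use the three identities
\begin{equation}\label{eq:M}
\xi M=|\xi X-1|^2+w,\qquad \eta M=|X-\eta|^2+wX^*X,\qquad M=|X-1|^2+(\xi-1)X^*X+\eta-1 .
\end{equation}
The first shows that $M$ is positive and invertible. Put
\[
R=M^{-1},\qquad \tilde R=(\xi XX^*+\eta-X-X^*)^{-1},\qquad Z=R(\eta-X^*).
\]
The first derivatives of $U^\kappa$ are
\[
q=U^\kappa_\xi=\tau(RX^*X)>0,\qquad p=U^\kappa_\eta=\tau(R)>0,\qquad P=\partial_\zeta U^\kappa=\tau(Z)-\tfrac12 .
\]
The first two identities in \eqref{eq:M} give
\begin{equation}\label{eq:apriori}
wp\le\xi,\qquad wq\le\eta,\qquad\|Z\|_2^2\le\eta p,\qquad\|XZ\|_2^2\le\eta q .
\end{equation}
If $\xi,\eta\ge1$, the third gives $\|(X-1)R^{1/2}\|_2\le1$, so that
\begin{equation}\label{eq:pq}
|\sqrt p-\sqrt q|\le1 .
\end{equation}
There is also a scaling symmetry: for real $\beta$,
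\begin{equation}\label{eq:scale}
U^\kappa(t,e^\beta\xi,e^{-\beta}\eta,\zeta+\beta)=U^\kappa(t,\xi,\eta,\zeta).
\end{equation}

For $\kappa=0$, the next result is the PDE of \cite{DHK} in different coordinates.

\begin{proposition}\label{prop:pde}
The function $U^\kappa$ is smooth and satisfies
\[
\partial_tU^\kappa=wpq+\Re\big[\kappa(\tfrac14-P^2)\big].
\]
\end{proposition}

\begin{proof}
On a bounded time interval, the spectrum of $M$ stays in a compact subset of $(0,\infty)$. Expanding the logarithm in a power series about a large constant, we obtain from the free It\^o formula
\[
d\,\tau\log M=\tau(R\,dM)-\tfrac12\tau(R\,dM\,R\,dM).
\]
With $A=(\xi X^*-1)X$,
\[
dM=A\,dc^\kappa+(dc^\kappa)^*A^*+\big(\tfrac\kappa2A+\tfrac{\bar\kappa}2A^*+\xi\,\tau(X^*X)\big)dt .
\]
Since $\tau(RA)=\frac12-P$, the rules \eqref{eq:ito} give
\[
\partial_tU^\kappa=p\,\big[\xi\,\tau(X^*X)-\tau(A^*RA)\big]+\Re\big[\kappa(\tfrac14-P^2)\big].
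\]
By \eqref{eq:M},
\begin{equation}\label{eq:swap}
(\xi X-1)R(\xi X-1)^*=\xi-w\tilde R ,
\end{equation}
so the first bracket equals $w\,\tau(\tilde RXX^*)$. The operators $|\xi X-1|^2$ and $|\xi X^*-1|^2$ have the same law, so $\tau\log\tilde R=\tau\log R$. Differentiating this identity in $\xi$ gives $\tau(\tilde RXX^*)=q$. Finally, all spatial derivatives of $U^\kappa$ are jointly continuous, so the equation gives smoothness in $t$.
\end{proof}

\begin{lemma}\label{lem:psh}
Fix $t$ and $\eta$, and write $w=e^{2\Re\omega}$ with $\omega\in\C$. Then $U^\kappa$ is plurisubharmonic in $(\omega,\zeta)$, and
\[
U^\kappa_{\zeta\bar\zeta}=w\,\tau(RX^*\tilde RX)>0 .
\]
\end{lemma}

\begin{proof}
We have $\eta M=C^*C$, where the column $C=(X-\eta,\ e^\omega X)^{\mathsf T}$ is holomorphic in $(\omega,\zeta)$. Let $\Pi=C(C^*C)^{-1}C^*$, which is a projection. The Levi form of $\tau\log C^*C$ is $\tau\big((C^*C)^{-1}\dot C^*(1-\Pi)\dot C\big)\ge0$. Also $U^\kappa_{\zeta\bar\zeta}=\xi\,\tau(RX^*X)-\tau(RA^*RA)$, and \eqref{eq:swap} gives the stated formula.
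\end{proof}

\subsection{Solving the ODEs}

With $s$ as the running time, the characteristic equations of Proposition \ref{prop:pde} are
\begin{equation}\label{eq:ode}
\xi'=-wp,\qquad\eta'=-wq,\qquad q'=\eta pq,\qquad p'=\xi pq,\qquad\zeta'=\kappa P,\qquad P'=0 .
\end{equation}
Suppose that a solution stays in $\mathcal D$ on $[0,t]$ and that $(q,p,P)$ is the gradient of $U^\kappa$ at one time. Then the same is true at all times in $[0,t]$. Indeed, solve the equations for $(\xi,\eta,\zeta)$ with the gradient of $U^\kappa$ inserted for $(q,p,P)$. Differentiating the PDE shows that the result solves \eqref{eq:ode}, and uniqueness applies.

The first four equations do not involve $\kappa$ and can be solved explicitly. Given $(\xi,\eta)\in\mathcal D$ and $p,q>0$ at time $t$, put
\[
\gamma=\tfrac12(\xi q-\eta p),\qquad\nu=\sqrt{\gamma^2+wpq}>|\gamma| .
\]
Since $\frac14(\xi q+\eta p)^2=\nu^2+pq$, there is a unique $t_*>t$ with $\nu\coth(\nu(t_*-t))=\frac12(\xi q+\eta p)$. Substitution shows that, for the constant $\beta$ that matches $q/p$ at time $t$, the solution is
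\begin{equation}\label{eq:sol}
(e^\beta\xi,e^{-\beta}\eta)=\Xi(\nu r,\gamma r),\qquad e^{-\beta}q=\frac{\nu e^{\gamma r}}{\sinh\nu r},\qquad e^\beta p=\frac{\nu e^{-\gamma r}}{\sinh\nu r},\qquad r=t_*-s .
\end{equation}
It stays in $\mathcal D$ for all $s<t_*$, and $wpq=\nu^2-\gamma^2$ is constant. In particular, \emph{every} point of $\mathcal D\times\C$ at time $t$ lies on a characteristic that extends back to time $0$.

Let $U_0(\xi,\eta,\zeta)$ be the value of $U^\kappa$ at time $0$, and define
\[
\G_t(\xi,\eta,\zeta)=U_0(\xi,\eta,\zeta)-\ell(\xi,\eta)/t,\qquad\xi,\eta>1 .
\]
By \eqref{eq:M}, $\G_t+\Re\zeta$ is the function in Point 1 of Theorem \ref{thm:A}. A \emph{critical point} always means a critical point in the variables $(\xi,\eta)$. By \eqref{eq:grad}, $\Xi(D,\alpha)$ is one exactly when
\begin{equation}\label{eq:critical}
tq=ae^\alpha,\qquad tp=ae^{-\alpha},
\end{equation}
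where $p$ and $q$ are the derivatives of $U_0$.

We regularize the potential by
\[
V^\kappa_\eps(\zeta)=U^\kappa(t,1,1+\eps,\zeta)=\tau\log\big(|xb_t^\kappa-\lambda|^2+\eps|\lambda|^2\big)-\Re\zeta,\qquad P^\kappa_\eps=\partial_\zeta V_\eps^\kappa .
\]
The superscript is omitted when $\kappa=0$. As $\eps\downarrow0$, $V_\eps$ decreases to
\[
V(\zeta)=s_t(e^\zeta)-\Re\zeta .
\]

\begin{proposition}\label{prop:back}
Let $0<\eps\le1$ and $\zeta\in\C$. There are $t_*>t$, $\beta\in(0,\eps)$ and a critical point $(\xi,\eta)$ of $\G_{t_*}(\cdot,\cdot,\zeta+\beta)$ such that, with $U_0,\ell,Z,p,q$ evaluated at time $0$ and at $(\xi,\eta,\zeta+\beta)$,
\begin{equation}\label{eq:back}
V_\eps(\zeta)=U_0-\frac{t\ell}{t_*^2},\qquad P_\eps(\zeta)=\tau(Z)-\frac12,\qquad\frac{(t_*-t)^2\,\ell}{t_*^2}\le\eps .
\end{equation}
Moreover $\xi,\eta\le2e^t$ and $p,q\le C_t:=(1+t^{-1/2})^2$. In particular, $P_\eps$ is bounded uniformly in $\eps$ and $\zeta$.
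\end{proposition}

\begin{proof}
Take the characteristic with $\kappa=0$ that passes through $(1,1+\eps,\zeta)$ at time $t$. Both components of $\Xi$ in \eqref{eq:sol} exceed $1$, so $1<e^\beta<1+\eps$. Apply \eqref{eq:scale} to the initial point, and put $D=\nu t_*$, $\alpha=\gamma t_*$. Then \eqref{eq:sol} at $s=0$ becomes \eqref{eq:critical} with $t_*$ in place of $t$.

Along the characteristic, $P$ is constant and $U^0$ has derivative $wpq+q\xi'+p\eta'=-wpq=-\ell/t_*^2$. At time $t$ we have $\eps=w=(\nu^2-\gamma^2)\nu^{-2}\sinh^2\nu(t_*-t)$. These facts give \eqref{eq:back}.

By \eqref{eq:apriori}, $\xi'\ge-\xi$ and $\eta'\ge-\eta$ along the characteristic, which gives the bounds on $\xi$ and $\eta$. At the critical point, $\sqrt{pq}=a/t_*\le1/t$. Together with \eqref{eq:pq} this bounds $p$ and $q$. The bound on $P_\eps$ then follows from \eqref{eq:apriori}.
\end{proof}

\section{The Brown Measure of $xb_t$}\label{sec:standard}

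\subsection{The Hessian at a Critical Point}

We write $\G=\G_t$. By Lemmas \ref{lem:ell} and \ref{lem:psh}, for fixed $\eta$ the function $\G$ is strictly plurisubharmonic in $(\omega,\zeta)$. In particular, its second derivative in $\log w$ is positive. Thus $\G_\xi(\cdot,\eta,\zeta)$ has at most one zero, and $\G_{\xi\xi}>0$ there. Also
\begin{equation}\label{eq:mixed}
\G_{\xi\eta}=-\tau(RX^*XR)-\ell_{\xi\eta}/t<0 .
\end{equation}

\begin{lemma}\label{lem:hess}
At a critical point, the Hessian $K$ of $\G$ in $(\xi,\eta)$ has negative determinant. Hence the critical point continues analytically in $(t,\zeta)$. Let $H$ be the Hessian of the critical value in $(\Re\zeta,\Im\zeta)$. Then
\begin{equation}\label{eq:H}
\Tr H>0,\qquad H\le H_t:=\frac2t\begin{pmatrix}1&0\\0&a_t\end{pmatrix}.
\end{equation}
Moreover $H_{11}<2/t$ unless $x$ is a scalar multiple of a unitary.
\end{lemma}

\begin{proof}
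Let the critical point be $\Xi(D,\alpha)$, at $\zeta=\zeta_0$, and put $Y=e^{-\alpha-\zeta_0}x$. Introduce coordinates $(u,v,\rho,\theta)$ by
\[
\zeta=\zeta_0+\rho+i\theta,\qquad\xi=e^{\rho-\alpha}(u+v),\qquad\eta=e^{\alpha-\rho}(u-v).
\]
At the critical point, $\rho=\theta=0$ and $u,v$ have the values in \eqref{eq:param}. Up to an additive constant,
\[
\G=\tau\log N+\frac1t\max_\sigma\big\{(\sigma+\alpha-\rho)^2-\arccosh^2(u\cosh\sigma+v\sinh\sigma)\big\},
\]
where
\[
N=(u+v)Y^*Y+(u-v)-e^{-i\theta}Y-e^{i\theta}Y^* .
\]
At the critical point the maximizer is $\sigma=0$. Put $m=2a/t$ and $y=2\tau(N^{-1}Y)$. Equations \eqref{eq:critical} become
\[
\tau(N^{-1})=\tau(N^{-1}Y^*Y)=m/2 .
\]
The Cauchy--Schwarz inequality gives $|y|\le m$, and $\tau(N^{-1}N)=1$ gives $\Re y=um-1$. Using \eqref{eq:elem}, we conclude that
\begin{equation}\label{eq:m}
k<\frac1{u+1}\le m\le\frac1{u-1},\qquad(\Im y)^2\le m^2-(um-1)^2 .
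\end{equation}

By Lemma \ref{lem:ell}, the Hessian of $\G$ in all four variables is
\[
\mathcal Q=-\tau\big((N^{-1}\dot N)^2\big)+(um-1)\dot\theta^2+\max_{\dot\sigma}\Big\{\frac2t\dot\rho^2-\frac4t\dot\rho\dot\sigma-mQ\Big\},
\]
where $\dot N=\dot u(Y^*Y+1)+\dot v(Y^*Y-1)+i\dot\theta(Y-Y^*)$. Fix $(\dot\rho,\dot\theta)$ and restrict $(\dot u,\dot v)$ to the line
\begin{equation}\label{eq:line}
\dot v=kv\dot u-\dot\rho/a .
\end{equation}
On this line the maximum is attained at $\dot\sigma=0$. Since $\tau((N^{-1}\dot N)^2)\ge\tau(N^{-1}\dot N)^2$, we obtain
\begin{equation}\label{eq:Qline}
\begin{split}
\mathcal Q&=\frac2t\dot\rho^2+(um-1)\dot\theta^2+mk\dot u^2-\tau\big((N^{-1}\dot N)^2\big)\\
&\le\frac2t\dot\rho^2+(um-1)\dot\theta^2+mk\dot u^2-(m\dot u-\dot\theta\Im y)^2 .
\end{split}
\end{equation}
Take $\dot\rho=\dot\theta=0$. As $k<m$, we see that $K$ is negative in the direction $(\dot u,\dot v)=(1,kv)$. Since $\G_{\xi\xi}>0$, it follows that $\det K<0$.

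\emph{The upper bound.} The value of the form $H$ at $(\dot\rho,\dot\theta)$ is the critical value of $\mathcal Q$ as a function of $(\dot u,\dot v)$. Use coordinates $(z_1,z_2)$ along $(1,kv)$ and its $K$-conjugate direction, centered at the critical point of $\mathcal Q$. After rescaling them, $\mathcal Q$ equals its critical value plus $z_2^2-z_1^2$. Since $z_2$ is constant on the line \eqref{eq:line}, the critical value is at most the maximum of $\mathcal Q$ on that line.

Maximizing the right side of \eqref{eq:Qline} over $\dot u$ and using \eqref{eq:m}, we find
\[
H(\dot\rho,\dot\theta)\le\frac2t\dot\rho^2+B(D)\dot\theta^2,\qquad B(D)=um-1+\frac{k\big(m^2-(um-1)^2\big)}{m-k}.
\]
By \eqref{eq:elem} and $2/t=m/a$,
\[
B(D)=\frac2t-\frac{m\Lambda'}{m-k}=\frac2t-\frac{\Lambda'(D)}{1-t\Lambda(D)/(2D)} .
\]
The last denominator is positive at $D$ and increasing, while $\Lambda'$ is positive and decreasing. So $B$ increases on $[D,\infty)$. The inequality $m\le1/(u-1)$ says that $D\le D_t$. At $D_t$ we have $um-1=m$, so $B(D_t)=2a_t/t$. This proves $H\le H_t$.

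Now take $(\dot\rho,\dot\theta)=(1,0)$. By \eqref{eq:Qline}, $\mathcal Q<2/t$ on the line unless $\dot u=0$ and $\dot N=-(Y^*Y-1)/a$ vanishes. The maximum on the line is attained, so $H_{11}<2/t$ unless $Y$ is unitary.

\emph{The lower bound.} Near the critical point, let $\phi(\eta,\zeta)$ be the minimum of $\G$ over $\xi$. Strict plurisubharmonicity gives
\[
\phi_{\zeta\bar\zeta}=\G_{\zeta\bar\zeta}-|\G_{\omega\bar\zeta}|^2/\G_{\omega\bar\omega}>0 .
\]
(This is the smooth case of Kiselman's minimum principle \cite{Kiselman}.) Since $\phi_{\eta\eta}=\det K/\G_{\xi\xi}<0$, we get
\[
\tfrac14\Tr H=\phi_{\zeta\bar\zeta}-|\phi_{\eta\zeta}|^2/\phi_{\eta\eta}>0 .\qedhere
\]
\end{proof}

\subsection{The Domain $\Sigma_t$ and the Limit $\eps\downarrow0$}

By \eqref{eq:T}, the function $\mathsf T$ is decreasing in each variable and homogeneous of degree $-1$. Also $\sqrt{pq}\le1/\mathsf T(p,q)$, with equality only if $p=q$. Note that
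\begin{equation}\label{eq:Tone}
\mathsf T(ae^{-\alpha},ae^\alpha)=\frac{\alpha}{a\sinh\alpha},\quad\text{which equals $1$ when }|\alpha|=D .
\end{equation}

\begin{lemma}\label{lem:unique}
For each $\zeta$ there is at most one critical point. If there is one, then $T(e^\zeta)<t$.
\end{lemma}

\begin{proof}
Let $J$ be the open set of those $\eta>1$ for which $\G_\xi(\cdot,\eta,\zeta)$ has a zero $\xi(\eta)$. If $\eta_1<\eta<\eta_2$ with $\eta_1,\eta_2\in J$, then \eqref{eq:mixed} gives
\[
\G_\xi(\xi(\eta_1),\eta,\zeta)<0<\G_\xi(\xi(\eta_2),\eta,\zeta).
\]
So $J$ is an interval. By \eqref{eq:mixed} again, $\xi(\eta)$ is increasing. By Lemma \ref{lem:hess}, the function $\phi(\eta)=\G(\xi(\eta),\eta,\zeta)$ satisfies $\phi''<0$ wherever $\phi'=0$. Hence $\phi'$ has at most one zero, and is positive to the left of it.

Suppose that this zero exists. We may assume $T(e^\zeta)>0$, so that $p_0,q_0<\infty$. Let $\eta\downarrow\inf J$. Then $(\xi(\eta),\eta)=\Xi(D,\alpha)$ converges to a point on the boundary of $(1,\infty)^2$, since $J$ is open. Along the way, $M\ge|X-1|^2$ and $\phi'>0$ give
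\[
\ell_\xi=tq\le tq_0,\qquad\ell_\eta<tp\le tp_0 .
\]
As $2D\le2D\coth D=\xi\ell_\xi+\eta\ell_\eta$, the pair $(D,\alpha)$ stays bounded. By Lemma \ref{lem:ell}, its limit points satisfy $|\alpha|=D$. Thus \eqref{eq:Tone} gives
\[
T(e^\zeta)/t\le\mathsf T(\ell_\eta,\ell_\xi)\to1 .
\]
So $T(e^\zeta)\le t$. The critical point persists when $t$ is decreased slightly, so the inequality is strict.
\end{proof}

Let $\mathcal S=\{\zeta:e^\zeta\in\Sigma_t\}$ and $E=\C\setminus\mathcal S$. For $\zeta\in E$ put $Z_\zeta=\lambda(\lambda-x)^{-1}\in L^2$.

\begin{proposition}\label{prop:limit}
A critical point exists if and only if $\zeta\in\mathcal S$, and then $V(\zeta)$ is the critical value. The function $V$ is of class $C^1$, and $P_\eps\to\partial_\zeta V$ locally uniformly on $\C$. On $E$ we have $p_0,q_0\le C_t$ and
\[
s_t(e^\zeta)=s_0(e^\zeta),\qquad\partial_\zeta V=\tau(Z_\zeta)-\tfrac12 .
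\]
\end{proposition}

\begin{proof}
Let $\zeta_n\to\zeta$ and $\eps_n\to0$. Attach an index $n$ to the time-zero data given by Proposition \ref{prop:back}, and write $t_n$ for $t_*$. The norms $\|M_n\|$ are bounded, so $p_n$ and $q_n$ are bounded away from $0$. Since $t_n\sqrt{p_nq_n}=D_n/\sinh D_n$ and $t_n>t$, both $t_n$ and $D_n$ are bounded. Pass to a subsequence along which $(t_n,D_n,\alpha_n)\to(t',D,\alpha)$ and $p_n,q_n$ converge.

\emph{Case 1: $|\alpha|<D$.} The last inequality in \eqref{eq:back} forces $t'=t$. So $\Xi(D,\alpha)$ is a critical point of $\G_t$ at $\zeta$, and $\zeta\in\mathcal S$ by Lemma \ref{lem:unique}. Furthermore, $V_{\eps_n}(\zeta_n)$ and $P_{\eps_n}(\zeta_n)$ converge to the values of $\G_t$ and $\partial_\zeta U_0$ at this point.

\emph{Case 2: $|\alpha|=D$.} Now $\ell_n\to0$ and $(\xi_n,\eta_n)\to(1,1)$. Hence $M_n\to|X-1|^2$ in norm, where $X=x/\lambda$. For $\delta>0$,
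\[
\tau((M_n+\delta)^{-1})\le p_n,\qquad\tau((M_n+\delta)^{-1}X_n^*X_n)\le q_n .
\]
Letting $n\to\infty$ and then $\delta\downarrow0$ gives $p_0\le\lim p_n$ and $q_0\le\lim q_n$. By \eqref{eq:critical} and \eqref{eq:Tone}, $T(e^\zeta)\ge t'\ge t$. So $\zeta\in E$.

Next, $0\le\tau\log(M_n+\delta)-\tau\log M_n\le\delta C_t$. It follows that $\tau\log M_n\to\tau\log|X-1|^2$, that is, $V_{\eps_n}(\zeta_n)\to s_0(e^\zeta)-\Re\zeta$.

Finally, $Z_n$ is bounded in $L^2$ by \eqref{eq:apriori}, and \eqref{eq:M} gives
\[
Z_n(\eta_n-X_n)=\eta_n-w_nR_nX_n^*X_n\to1\quad\text{in }L^1 .
\]
So $Z_n$ converges weakly to $(1-X)^{-1}=Z_\zeta$, and $P_{\eps_n}(\zeta_n)\to\tau(Z_\zeta)-\frac12$.

The case that occurs is therefore determined by $\zeta$. By Lemma \ref{lem:unique}, the limits do not depend on the subsequence. Since the sequences $\zeta_n\to\zeta$ and $\eps_n\to0$ were arbitrary, $V_\eps$ and $P_\eps$ converge locally uniformly. The proposition follows.
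\end{proof}

Together with Lemmas \ref{lem:hess} and \ref{lem:unique}, this shows that $\Sigma_t$ is open and proves Point 1 of Theorem \ref{thm:A}. It also shows that $V$ is real analytic on $\mathcal S$ and that its Hessian $H$ satisfies \eqref{eq:H}.

\subsection{Computation of the Brown Measure}

From now on, $P(\zeta)$ denotes the bounded continuous function $\partial_\zeta V$. We regard $H$ as a real linear map on $\C$. The next result rules out mass on $E$ without any assumption on the regularity of $\partial\Sigma_t$.

\begin{proposition}\label{prop:lip}
The function $P$ is Lipschitz with constant $1/t$, and $\partial_{\bar\zeta}P=0$ almost everywhere on $E$. At almost every point of any line with direction $h\in\C\setminus\{0\}$, the derivative of $P$ in the direction $h$ is
\begin{equation}\label{eq:dP}
dP(h)=\tfrac12\overline{Hh}\quad\text{on }\mathcal S,\qquad dP(h)=-h\,\tau\big((Z_\zeta-1)Z_\zeta\big)\quad\text{on }E .
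\end{equation}
\end{proposition}

\begin{proof}
The formula on $\mathcal S$ holds because $P=\frac12\overline{\nabla V}$. By \eqref{eq:H}, the eigenvalues of $H$ lie in $(-2/t,2/t]$. So $|dP(h)|\le|h|/t$ on $\mathcal S$.

For $\zeta,\zeta'\in E$, the resolvent identity gives
\begin{equation}\label{eq:res}
P(\zeta')-P(\zeta)=(e^{\zeta-\zeta'}-1)\,\tau\big((Z_\zeta-1)Z_{\zeta'}\big).
\end{equation}
The trace is at most $C_t$ in modulus, so $P|_E$ is locally Lipschitz. Splitting a segment at its first and last points in the closed set $E$, we see that $P$ is locally Lipschitz on $\C$.

As $\zeta'\to\zeta$ within $E$, the operators $Z_{\zeta'}$ stay bounded in $L^2$ and satisfy $Z_{\zeta'}(1-e^{-\zeta'}x)=1$. They therefore converge weakly to $Z_\zeta$. So \eqref{eq:res} gives the second formula in \eqref{eq:dP} at every point of differentiability along the line that is not isolated in the intersection of $E$ with the line. Moreover,
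\begin{equation}\label{eq:CS}
\big|\tau\big((Z_\zeta-1)Z_\zeta\big)\big|\le\sqrt{p_0q_0}\le1/T(e^\zeta)\le1/t .
\end{equation}
This proves the Lipschitz bound. At a density point of $E$ where $P$ is differentiable, \eqref{eq:res} shows that its differential is complex linear.
\end{proof}

\begin{proof}[Proof of Points 2 and 3 of Theorem \ref{thm:A}]
In the coordinate $\zeta$, the restriction of $\mu_t$ to $\C\setminus\{0\}$ is the distribution $\frac1\pi\partial_{\bar\zeta}P$. By Proposition \ref{prop:lip}, it is absolutely continuous and carried by $\Sigma_t$, with density
\[
W_t(\lambda)=\frac{\Tr H}{4\pi|\lambda|^2}.
\]
Positivity and the upper bound now follow from \eqref{eq:H}. Differentiating the critical value and using Lemma \ref{lem:psh}, we obtain
\begin{equation}\label{eq:density}
W_t(\lambda)=\frac{w\,\tau(RX^*\tilde RX)-\mathbf v^*K^{-1}\mathbf v}{\pi|\lambda|^2},\qquad\mathbf v=\begin{pmatrix}-\tau(RX^*XZ)\\ \tau(R-RZ)\end{pmatrix}.
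\end{equation}
Here $X=x/\lambda$, everything is evaluated at the critical point, and, with $\nabla^2\ell$ given by \eqref{eq:hessell},
\[
K=-\begin{pmatrix}\tau((RX^*X)^2)&\tau(R^2X^*X)\\ \tau(R^2X^*X)&\tau(R^2)\end{pmatrix}-\frac1t\nabla^2\ell .
\]

To find the atom, let $\Re\zeta_n\to-\infty$. Choose $\eps_n$ so small that $P_{\eps_n}(\zeta_n)-P(\zeta_n)\to0$, and let $Z_n$ be given by Proposition \ref{prop:back}. By \eqref{eq:apriori}, both $Z_n$ and $X_nZ_n$ are bounded in $L^2$, so $\|xZ_n\|_2\to0$. Also $M_ne_0=(\eta_n-X_n^*)e_0$, so $Z_ne_0=e_0$. Any weak limit point $Z$ thus satisfies $Z=e_0Z$ and $Ze_0=e_0$, whence $\tau(Z)=\tau(e_0)$. This shows that $P+\frac12\to\tau(e_0)$ as $\Re\zeta\to-\infty$. On the other hand,
\begin{equation}\label{eq:Pint}
P(\zeta)+\frac12=\lambda\,\partial_\lambda s_t(\lambda)=\int_\C\frac\lambda{\lambda-z}\,d\mu_t(z),
\end{equation}
and the mean of this function over $|\lambda|=r$ is $\mu_t(\{|z|<r\})$. Therefore $\mu_t(\{0\})=\tau(e_0)$.

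It remains to check sharpness. For $x=1$, the formula of \cite{DHK,HZ} reads
\[
|\lambda|^2W_t(\lambda)=\frac1{4\pi}\Big(\frac2t+\frac d{d\theta}\,\frac{2r\sin\theta}{1+r^2-2r\cos\theta}\Big),\qquad\theta=\arg\lambda,
\]
where $r=r(\theta)<1$ is the solution of $T(re^{i\theta})=t$. At $\theta=0$ we have $r=e^{-D_t}$, and the derivative equals $1/(\cosh D_t-1)=2a_t/t$. So the bound is attained for $e^{-D_t}<\lambda<e^{D_t}$. By \eqref{eq:H}, $H=H_t$ at these points.
\end{proof}

\section{The Brown Measure of $xb_t^\kappa$}\label{sec:elliptic}

Put $\Psi(\zeta)=\zeta+\kappa tP(\zeta)$. By \eqref{eq:Pint}, $\Phi_{t,\kappa}(e^\zeta)=e^{\Psi(\zeta)}$. Since $P$ is bounded, $\Phi_{t,\kappa}$ is continuous at $0$.

\subsection{The Push-Forward Property}

\begin{proof}[Proof of Point 1 of Theorem \ref{thm:B}]
Follow a characteristic of $U^0$ from $(1,1+\eps,\zeta)$ back to time $0$, and then follow the characteristic of $U^\kappa$ with the same initial data forward to time $t$. By \eqref{eq:ode}, we arrive at $(1,1+\eps,\Psi_\eps(\zeta))$, where
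\[
\Psi_\eps=\mathrm{id}+\kappa tP_\eps,\qquad P^\kappa_\eps\circ\Psi_\eps=P_\eps .
\]
Exchanging the roles of $0$ and $\kappa$ shows that $\Psi_\eps$ is a diffeomorphism, with inverse $\mathrm{id}-\kappa tP_\eps^\kappa$. It descends to the cylinder $\C/2\pi i\mathbb Z$. It preserves orientation, by continuity in $\kappa$.

Consider the positive measures on the cylinder
\[
\frac1{4\pi}\Delta V^\kappa_\eps\,d^2\zeta=\frac1{2\pi i}\,dP_\eps^\kappa\wedge d\zeta .
\]
We have
\[
\Psi_\eps^*(dP^\kappa_\eps\wedge d\zeta)=dP_\eps\wedge(d\zeta+\kappa t\,dP_\eps)=dP_\eps\wedge d\zeta ,
\]
so $\Psi_\eps$ pushes the measure for $0$ forward to the measure for $\kappa$. As $\eps\downarrow0$, the potentials decrease to their limits, so these measures converge vaguely to the restrictions of $\mu_t$ and $\mu_t^\kappa$ to $\C\setminus\{0\}$. Also $\Psi_\eps\to\Psi$ locally uniformly, and $\Psi_\eps-\mathrm{id}$ is uniformly bounded. The claim follows on $\C\setminus\{0\}$. The masses at $0$ then agree because both measures are probability measures.
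\end{proof}

\subsection{The Density}

Let $\Gamma$ be the real linear map $h\mapsto\frac{\kappa t}2\bar h$. It is symmetric and has trace zero. On $\mathcal S$, the differential of $\Psi$ is $I+\Gamma H$.

\begin{lemma}\label{lem:inv}
Let $H'$ be symmetric, with $H'\le H_t$ and $\Tr H'>0$. Then $\det(I+\Gamma H')>0$, unless $\kappa=-1$ and $H'_{11}=2/t$.
\end{lemma}

\begin{proof}
Suppose $h+\Gamma H'h=0$ with $h\neq0$. Then $|H'h|\ge\frac2t|h|$. The eigenvalues of $H'$ lie in $(-2/t,2/t]$, so $H'h=\frac2th$. As $H'\le H_t$ and $a_t<1$, the vector $h$ is real. Hence $H'_{11}=2/t$ and $1+\kappa=0$. In all other cases the determinant is nonzero along the segment from $0$ to $\kappa$, and so it is positive.
\end{proof}

\begin{proof}[Proof of Points 2 and 3 of Theorem \ref{thm:B}]
Assume that $(x,\kappa)$ is not exceptional. By Lemmas \ref{lem:hess} and \ref{lem:inv}, $\Psi$ is a local analytic diffeomorphism on $\mathcal S$.

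Suppose $\Psi(\zeta+h)=\Psi(\zeta)$ for some $h\ne0$. Since $|\kappa t\,dP(h)|\le|h|$, we must have $\kappa t\,dP(h)=-h$ almost everywhere on the segment from $\zeta$ to $\zeta+h$. This is impossible at points of $\mathcal S$. So \eqref{eq:dP} gives a point of $E$ at which, with $Z=Z_\zeta$ for that point,
\[
\kappa t\,\tau((Z-1)Z)=1 .
\]
Then equality holds throughout \eqref{eq:CS}. Thus $p_0=q_0=1/t$, and $Z-1=cZ^*$ for some $|c|=1$. Taking adjoints gives $cZ^*=c+Z$, so $c=-1$ and $Z+Z^*=1$. With $Z=(1-X)^{-1}$, this says that $X^*X=1$. Moreover $\tau((Z-1)Z)=-p_0=-1/t$, so $\kappa=-1$. The pair is then exceptional, a contradiction.

So $\Psi$ is injective. It is also continuous and proper, and hence it is a homeomorphism of $\C$ by invariance of domain. It commutes with translation by $2\pi i$, so $\Phi_{t,\kappa}$ is a homeomorphism too. Point 1 and a change of variables now give, for $\lambda\in\Sigma_t$,
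\begin{equation}\label{eq:density2}
W_t^\kappa(\Phi_{t,\kappa}(\lambda))=\frac1{4\pi|\Phi_{t,\kappa}(\lambda)|^2}\cdot\frac{\Tr H}{\det(I+\Gamma H)} .
\end{equation}

Let $\kappa\neq-1$. For $2\times2$ matrices with $\Tr\Gamma=0$, the last quotient equals $\Tr[H(I+\Gamma H)^{-1}]$. Move $H$ along the segment towards $H_t$, with velocity $\dot H\ge0$. By Lemma \ref{lem:inv}, $I+\Gamma H$ remains invertible, and the derivative of $H(I+\Gamma H)^{-1}$ is
\[
(I+H\Gamma)^{-1}\dot H(I+\Gamma H)^{-1}\ge0 .
\]
So the quotient is at most its value at $H_t$. Finally,
\[
\Tr H_t=\frac{2(1+a_t)}t,\qquad\det(I+\Gamma H_t)=(1-a_t)(1+\Re\kappa)+a_t(1-|\kappa|^2).
\]
This is the asserted bound. It is attained for $x=1$, because $H=H_t$ on $(e^{-D_t},e^{D_t})$.
\end{proof}

\subsection{The Spectrum}

\begin{proof}[Proof of Point 4 of Theorem \ref{thm:B}]
We first show that, for $\lambda=e^\zeta$,
\begin{equation}\label{eq:spec}
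\Phi_{t,\kappa}(\lambda)\notin\spec(xb_t^\kappa)\iff\lambda\notin\spec(x)\ \text{ and }\ T(\lambda)>t .
\end{equation}
A solution of \eqref{eq:ode} that starts with $\xi=\eta=1$ keeps these values, and has $p'=q'=pq$. By \eqref{eq:T}, its forward lifetime is $\mathsf T(p,q)$. Backward in time it exists forever.

Assume the right side of \eqref{eq:spec}. Then $U_0$ extends analytically to a neighborhood of $(1,1,\zeta)$. Start \eqref{eq:ode} from the gradient of this extension. The time-$t$ map $\Theta$ on the position variables is analytic near $(1,1,\zeta)$. Use coordinates $(w,\xi,\zeta)$. Since $wpq$ is conserved, $\Theta$ multiplies $w$ by a positive analytic function. On $\{w=0\}$ it preserves $\xi$, and on $\{w=0,\ \xi=1\}$ it is $\Psi$. By \eqref{eq:CS}, $|t\,dP/d\zeta|\le t/T(\lambda)<1$. Hence $\Theta$ is a local analytic diffeomorphism.

The final value of $p$, composed with $\Theta^{-1}$, therefore extends $U^\kappa_\eta(t,\cdot)$ analytically to a neighborhood of $(1,1,\Psi(\zeta))$. Restricting to $\xi=1$, $\eta=1+\eps$ and applying Lemma \ref{lem:crit} gives the left side of \eqref{eq:spec}.

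Conversely, assume the left side. Then $U^\kappa(t,\cdot)$ extends analytically near $(1,1,\Psi(\zeta))$, and we run \eqref{eq:ode} backward from its gradient. On $\{w=0,\ \xi=1\}$, the backward map is the analytic map $\chi=\lim_{\eps\downarrow0}\Psi_\eps^{-1}$. It satisfies $\Psi\circ\chi=\mathrm{id}$, so $\chi(\Psi(\zeta))=\zeta$. Since $\Psi$ is Lipschitz, the differential of $\chi$ is invertible. The argument just given now extends $\partial_\eta U_0$ analytically near $(1,1,\zeta)$, so $\lambda\notin\spec(x)$. The solution with initial values $p_0,q_0$ exists on $[0,t]$, so $T(\lambda)>t$. This proves \eqref{eq:spec}.

Next we show that, off $\spec(x)\cup\{0\}$, the sets $\{T\le t\}$ and $\overline{\Sigma_t}$ coincide. As $T$ is continuous there, it suffices to show that $1/T$ has no local maximum. The functions $\log p_0$ and $\log q_0$ are subharmonic, because $p_0$ and $q_0$ are squared norms of holomorphic $L^2$-valued functions. So every $p_0^rq_0^{1-r}$ with $0\le r\le1$ is subharmonic. For $r=1$ the Laplacian is $4\|x(\lambda-x)^{-2}\|_2^2>0$. By \eqref{eq:T}, $1/T$ is strictly subharmonic, as required.

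Since $b_t^\kappa$ is invertible, $0\in\spec(xb_t^\kappa)$ if and only if $0\in\spec(x)$. If $0\notin\spec(x)$, then $T(\lambda)\to\infty$ as $\lambda\to0$, so $0\notin\overline{\Sigma_t}$. This proves the formula for the spectrum.

Finally, $s_0=s_t$ almost everywhere off $\supp\mu_t$, by Theorem \ref{thm:A}. So the Brown measure of $x$ is supported in $\supp\mu_t$. If its support is $\spec(x)$, then $\spec(x)\cup\overline{\Sigma_t}\subset\supp\mu_t$, and Points 1 and 2 give $\spec(xb_t^\kappa)\subset\supp\mu_t^\kappa$. The reverse inclusion holds for every Brown measure.
\end{proof}

\end{document}
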